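\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Neq}{\mathrm{Neq}}

\title{Unambiguous B\"uchi Automata Are Hard to Learn}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Unambiguous automata, automata learning, families of automata, probabilistic model checking}

\begin{document}
\maketitle

\begin{abstract}
Unambiguous automata are more succinct than deterministic ones and often just as easy to handle. Over finite words they can be learned from queries in polynomial time, and unambiguous B\"uchi automata (UBA) admit polynomial-time probabilistic model checking. Families of unambiguous finite automata (FUFA) were recently proposed to bring this succinctness to families of deterministic finite automata, a model designed for learning.
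This paper studies two questions: (1) Can UBA be learned in polynomial time? and (2) Can Markov chains be checked against FUFA in polynomial time?
Our main result answers (1) in the negative. If there are pseudorandom functions in $\mathsf{NC}^1$, for instance if factoring Blum integers is hard, then UBA are not polynomially predictable with membership queries. This holds over a binary alphabet, for arbitrary efficiently evaluable hypotheses, and even if queries may be compressed. Under a stronger assumption, learning $n$-state UBA takes time $n^{\Omega(\log n/\log\log n)}$. The proof rests on an unconditional succinctness result: a UBA with $2^{O(\sqrt{\ell\log\ell})}$ states can test that a sequence of $\ell$-bit blocks never becomes constant, and $2^{\Omega(\sqrt{\ell})}$ states are necessary. For (2), we show that almost-sure model checking is PSPACE-complete, both for FUFA and for unambiguous finite automata.
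\end{abstract}

\section{Introduction}

The choice of a representation for $\omega$-regular languages decides which tasks in verification can be solved efficiently. Two such tasks are to check a probabilistic system against a given property, and to learn a property that is only accessible through queries.

\emph{Families of deterministic finite automata} (FDFA) became popular because of the second task \cite{AF16,ABF18}. They describe a language through its ultimately periodic words, using finite automata to which Angluin's algorithm \cite{Ang87} can be applied. Baier, Kl\"uppelholz and Spork \cite{BKS26} showed that FDFA also allow polynomial-time model checking of discrete-time Markov chains (DTMCs). To gain succinctness, they introduced \emph{families of unambiguous finite automata} (FUFA), into which \emph{unambiguous B\"uchi automata} (UBA) translate with polynomial overhead. This raises the question whether learning and model checking survive the step from determinism to unambiguity.

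For learning, there were good reasons to expect that it does. An unambiguous finite automaton (UFA) is a weighted automaton for the characteristic function of its language, and weighted automata over a field are learnable in polynomial time \cite{BBBKV00}. Angluin, Antonopoulos and Fisman \cite{AAF20} carried this over to infinite words. They proved that \emph{strongly} unambiguous B\"uchi automata are polynomially predictable with membership queries, whereas nondeterministic B\"uchi automata are not, under cryptographic assumptions. UBA lie between these two classes. Linear algebra also yields polynomial-time model checking of DTMCs against UBA \cite{BKKMW23}. To our knowledge, the learnability of UBA has been open.

We show that UBA fall on the hard side. The usual way to make an automaton hard to learn is to let it evaluate a cryptographic function on many copies of one input \cite{PW90,KV94}. A learner with membership queries defeats this by submitting copies that differ, unless the automaton can detect such differences. Nondeterministic automata can, by guessing a position, and the hardness result of Angluin and Kharitonov \cite{AK95} relies on checks of this kind. A UFA cannot: it needs $2^\ell-1$ states to test two $\ell$-bit strings for inequality, because the inequality matrix has at least this rank.

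Our main technical result is that this obstacle disappears on infinite words. A UBA with $2^{O(\sqrt{\ell\log\ell})}$ states can test that consecutive $\ell$-bit blocks differ \emph{infinitely often}. The construction uses polynomial fingerprints to single out one witness of inequality, whose uniqueness can be verified with little memory. Almost quadratic gaps involving unambiguity are known in query and communication complexity \cite{BBGJK21}, but we do not use these results. Our nearly matching lower bound adapts the halving argument of Yannakakis \cite{Yan91}.

We also settle two questions left open in \cite{BKS26}. The first is the complexity of model checking DTMCs against FUFA, and the second concerns the succinctness of FUFA with a deterministic leading automaton (dFUFA).

\subparagraph*{Main Contributions.}
The paper provides
\begin{itemize}
\item UBA of size $2^{O(\sqrt{\ell\log\ell})}$ for recurring inequality of $\ell$-bit blocks, together with a lower bound of $2^{\Omega(\sqrt\ell)}$ (\Cref{sec:neq}).
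\item a proof that UBA cannot be learned in polynomial time, assuming pseudorandom functions with polynomial-size branching programs (\Cref{sec:learning}).
\item PSPACE-completeness of almost-sure model checking against FUFA and UFA, and an exponential gap between dFUFA and FDFA (\Cref{sec:fufa}).
\end{itemize}
Proofs that are only sketched in the text are given in full in the appendix.

\section{Preliminaries}

\subparagraph*{Words and automata.}
Logarithms are to base $2$. A \emph{decomposition} is a pair $(u,v)$ of finite words with $v$ nonempty. It represents $uv^\omega$ and has length $|u|+|v|$. A \emph{nondeterministic B\"uchi automaton} (NBA) has one initial state, and a run is accepting if it visits a final state infinitely often. An automaton on finite or infinite words is \emph{unambiguous} if no word has two accepting runs. The number of states of $\A$ is $|\A|$, and its language is $\Lang(\A)$.

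A \emph{one-pair automaton} is a total deterministic automaton with a set of \emph{bad} states and a set of \emph{good} states. It accepts if its run visits bad states finitely often and good states infinitely often. A deterministic B\"uchi automaton (DBA) is a one-pair automaton without bad states.

\subparagraph*{Families of automata.}
We follow \cite{BKS26}. An FUFA consists of a nondeterministic \emph{leading automaton} $\Q$, a set $A$ of its states, and a \emph{progress} UFA $\PP^q$ for every $q\in A$. A decomposition $(u,v)$ is \emph{normalized at} $q\in A$ if $u$ can lead $\Q$ to $q$ and $v$ labels a loop on $q$. It is \emph{accepted at} $q$ if in addition $v\in\Lang(\PP^q)$. All FUFA are required to be
\begin{itemize}
\item \emph{saturated}: of the normalized decompositions of a word, all or none are accepted;
\item \emph{decomposition-unambiguous}: each decomposition is accepted at no more than one state;
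\item \emph{power-unambiguous}: if $(u,v)$ is accepted at $q$, then from the final state that $\PP^q$ reaches on $v$, every power $v^j$ with $j\ge1$ can lead to a final state.
\end{itemize}
An FUFA represents the $\omega$-regular language whose ultimately periodic words are those with an accepted decomposition. UBA translate into FUFA, and FUFA into NBA, with polynomial overhead \cite{BKS26}. A dFUFA is an FUFA with deterministic $\Q$. An FDFA is a dFUFA with a deterministic progress automaton for every state of $\Q$.

\subparagraph*{Markov chains.}
A DTMC $\M$ has finitely many states, each labeled by a letter, and rational initial and transition probabilities. We write $\Pr^\M(L)$ for the probability that the sequence of labels belongs to $L$.

\subparagraph*{Learning.}
A \emph{membership query} for $L$ asks whether $uv^\omega\in L$. It is \emph{compressed} if $u$ and $v$ are given by straight-line programs, i.e., by context-free grammars that generate one word each. Such words can be exponentially longer than their descriptions.

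We use prediction with membership queries \cite{AK95,AAF20}, with the error fixed to $1/3$. Let $\A$ be an unknown UBA with at most $n$ states, and let $\mu$ be an unknown distribution on decompositions of length at most $n$. A \emph{predictor} is a randomized algorithm that receives $n$, asks membership queries for $\Lang(\A)$, and draws correctly labeled samples from $\mu$. It then receives a fresh sample without its label. Without asking further queries, it must output this label with probability at least $2/3$, for all $\A$ and $\mu$.

An \emph{exact learner} may also ask \emph{equivalence queries}, which either confirm a hypothesis or return a decomposition on which it is wrong. Suppose that its time is polynomial in $|\A|$ and the length of the longest counterexample, and that its hypotheses can be evaluated on decompositions in polynomial time. Then testing hypotheses on random samples turns it into a polynomial-time predictor \cite{Ang88}.

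\subparagraph*{Pseudorandom functions.}
A \emph{branching program} is an acyclic graph with a start node. Its inner nodes each test one input bit and have one outgoing edge per outcome, and its sinks are labeled $0$ or $1$. Its size is its number of nodes.

A \emph{function family} specifies, for each $\lambda$, a distribution on functions $F\colon\{0,1\}^\lambda\to\{0,1\}$. It is \emph{$t$-secure} if no randomized oracle algorithm with running time $t(\lambda)$ distinguishes $F$ from a uniformly random function with advantage at least $1/10$ for all large $\lambda$. It has \emph{small branching programs} if each $F$ has one of size $\lambda^{O(1)}$. This is the case for families in $\mathsf{NC}^1$ \cite{Bar89}. Families in $\mathsf{NC}^1$ that are $t$-secure for every polynomial $t$ exist under the decisional Diffie--Hellman assumption \cite{NR04}, and also if factoring Blum integers is hard \cite{NRR02}.

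\section{Unambiguous Automata for Recurring Inequality}\label{sec:neq}

Let $\ell\ge2$, and cut a word $\alpha\in\{0,1\}^\omega$ into consecutive \emph{blocks} of $\ell$ bits. We say that $\alpha$ \emph{settles on} $x\in\{0,1\}^\ell$ if all but finitely many of its blocks equal $x$. Let $\Neq_\ell$ be the set of words that do not settle. For $f\colon\{0,1\}^\ell\to\{0,1\}$ put
\[
L_f=\Neq_\ell\cup\{\alpha\mid\alpha\text{ settles on some $x$ with }f(x)=1\}.
\]
Thus $\Neq_\ell=L_f$ if $f$ is constantly $0$.

\begin{theorem}\label{thm:upper}
If $f\colon\{0,1\}^\ell\to\{0,1\}$ has a branching program of size $s$, then $L_f$ is accepted by a UBA with $s\cdot2^{O(\sqrt{\ell\log\ell})}$ states.
\end{theorem}

The proof exploits an asymmetry. To verify that many quantities each change infinitely often, an automaton can watch them one after another. To verify that they are all eventually constant, it has to watch them simultaneously. A word in $\Neq_\ell$ may have many bit positions that keep changing, and an unambiguous automaton must choose one reason to accept. Choosing the first such position requires watching all earlier ones. We give a different rule that needs few quantities to be constant.

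\subsection{Selecting a Unique Witness}

Let $k\ge2$ be minimal with $k^2b\ge\ell$, where $b=\lceil2\log k\rceil$. Then $k\log k=O(\sqrt{\ell\log\ell})$. Let $\mathbb F$ be the field with $2^b\ge k^2$ elements. After padding with zeros, a block is a list of $k$ polynomials $p_1,\dots,p_k$ over $\mathbb F$ of degree less than $k$. We call them its \emph{rows}.

Fix $k^2$ distinct elements of $\mathbb F$, called \emph{points}, and number them $1,\dots,k^2$. We identify points with their numbers. The \emph{home row} of a point $y$ is $r(y)=\lceil y/k\rceil$, so each row is the home of $k$ points. A \emph{cell} is a pair $(i,y)$ of a row index and a point, and its \emph{value} in a block is $p_i(y)$.

Given $\alpha$, a cell is \emph{stable} if it has the same value in all but finitely many blocks, and \emph{unstable} otherwise. A polynomial of degree less than $k$ is determined by $k$ values. Hence:
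\begin{equation}\label{eq:row}
\text{A row that is not eventually constant has fewer than $k$ stable cells.}
\end{equation}
A point $y$ is \emph{active} if $(r(y),y)$ is unstable and $(i,y)$ is stable for all $i<r(y)$.

\begin{lemma}\label{lem:active}
A word belongs to $\Neq_\ell$ iff it has an active point.
\end{lemma}
\begin{proof}
If the word settles, then all cells are stable and no point is active. Otherwise let $i$ be the first row that is not eventually constant. By \eqref{eq:row}, one of the $k$ points $y$ with $r(y)=i$ has an unstable cell $(i,y)$. All cells in earlier rows are stable, so $y$ is active.
\end{proof}

The witness is the \emph{largest} active point $y$. Its home row is not eventually constant. By \eqref{eq:row}, this row alone prevents all but $k-1$ of the points with a later home row from being active. Only the few remaining points may require a further cell to be stable. We make this precise.

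A \emph{claim} is a triple $(y,Z,Z')$, where $y$ is a point and $Z'\subseteq Z$ are sets of points with $y\notin Z$ and $|Z|<k$. It \emph{holds} for a word if the following conditions are met.
\begin{enumerate}
\item[(S)] The cells $(i,y)$ for $i<r(y)$, the cells $(r(y),z)$ for $z\in Z$, and the cells $(r(z),z)$ for $z\in Z'$ are stable.
\item[(U1)] The cells $(r(y),z)$ for $z\notin Z$ and the cells $(r(z),z)$ for $z\in Z\setminus Z'$ are unstable.
\item[(U2)] For every point $z>y$ with $z\notin Z'$, some cell $(i,z)$ with $i<r(z)$ is unstable.
\end{enumerate}
There are at most $k^2(2k^2+1)^{k}=2^{O(k\log k)}$ claims.

\begin{lemma}\label{lem:claims}
Exactly one claim holds for each word in $\Neq_\ell$, and no claim holds for any other word.
\end{lemma}
\begin{proof}
Suppose that $(y,Z,Z')$ holds. Since $y\notin Z$, conditions (S) and (U1) show that $y$ is active. So the word is in $\Neq_\ell$. No point $z>y$ is active: if $z\in Z'$ then $(r(z),z)$ is stable, and otherwise (U2) applies. Thus $y$ is the largest active point. Moreover, (S) and (U1) imply
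\begin{equation}\label{eq:sets}
Z=\{z\mid(r(y),z)\text{ is stable}\},\qquad Z'=\{z\in Z\mid(r(z),z)\text{ is stable}\}.
\end{equation}
Hence the claim is determined by the word.

Conversely, take a word in $\Neq_\ell$. Let $y$ be its largest active point, which exists by \Cref{lem:active}, and define $Z$ and $Z'$ by \eqref{eq:sets}. As $(r(y),y)$ is unstable, we have $y\notin Z$, and $|Z|<k$ by \eqref{eq:row}. Conditions (S) and (U1) are immediate. For (U2), let $z>y$ and $z\notin Z'$. Note that $r(z)\ge r(y)$. If $z\notin Z$ and $r(z)>r(y)$, then $(r(y),z)$ is the required cell. Otherwise, either $z\notin Z$ and $r(z)=r(y)$, or $z\in Z\setminus Z'$. In both cases $(r(z),z)$ is unstable by \eqref{eq:sets}. Since $z$ is not active, some cell $(i,z)$ with $i<r(z)$ is unstable.
\end{proof}

\subsection{From Claims to Automata}

\begin{lemma}\label{lem:check}
For each claim $\gamma$, the words for which $\gamma$ holds are accepted by a one-pair automaton $\D_\gamma$ with $2^{O(k\log k)}$ states.
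\end{lemma}
\begin{proof}
The automaton stores its position within the current block. The value of a cell is an $\mathbb F_2$-linear function of the bits of the block, so it can be accumulated in $b$ bits of memory while the block is read.

Condition (S) mentions fewer than $3k$ cells. The automaton computes their values in each block and compares them with the values from the preceding block. It enters a bad state after each block in which one of them has changed. Thus bad states occur finitely often iff (S) holds.

Conditions (U1) and (U2) form a nonempty list of at most $3k^2$ requirements. Each says that some cell in a given set of at most $k$ cells is unstable. The automaton works through this list cyclically. For the current requirement, it records the values of its cells in one block and waits for a later block in which one of these values is different. It then turns to the next requirement, and it enters a good state whenever it completes the list. If all requirements are met, every wait ends. If the cells of some requirement are all stable, the wait for it ends only finitely often. Thus good states occur infinitely often iff (U1) and (U2) hold.

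The automaton stores at most $8k$ field elements, a position, the index of a requirement and a constant number of flags. These are $O(k\log k)$ bits.
\end{proof}

The next construction is standard.

\begin{lemma}\label{lem:union}
If the one-pair automata $\D_1,\dots,\D_m$ have pairwise disjoint languages, then the union of these languages is accepted by a UBA with at most $1+2\sum_i|\D_i|$ states.
\end{lemma}
\begin{proof}
Take two copies of each $\D_i$, and delete the bad states from the second copy. The final states are the good states of the second copies. For each transition of $\D_i$ from a bad state $p$ to a state $p'$ that is not bad, add a transition from the first copy of $p$ to the second copy of $p'$. A run may start in any existing copy of the initial state of any $\D_i$.

An accepting run inside the copies of $\D_i$ exists iff $\D_i$ accepts the word. This run is unique: it changes copies right after the last bad state, or starts in the second copy if no bad state is visited. By disjointness, at most one $\D_i$ contributes a run. Finally, add a single initial state that has the outgoing transitions of all start states.
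\end{proof}

\begin{proof}[Proof of \Cref{thm:upper}]
We may assume that the start node of the branching program is an inner node. Let $\B$ be the following DBA with $O(s\ell)$ states. It stores the position in the block and a node of the program. When the position is the one tested by the node, it follows the edge selected by the current bit. On reaching a sink it returns to the start node, and it enters a good state iff the sink is labeled $1$.

Every evaluation of the program ends after finitely many blocks. If the input settles on $x$, all but finitely many evaluations return $f(x)$. So $\B$ accepts such an input iff $f(x)=1$, and therefore $L_f=\Lang(\B)\cup\Neq_\ell$.

For each claim $\gamma$, form the product of $\D_\gamma$ and $\B$. A state of the product is bad if its first component is bad or its second component is good. It is good if its first component is good. This one-pair automaton accepts $\Lang(\D_\gamma)\setminus\Lang(\B)$. By \Cref{lem:claims,lem:check}, these languages and $\Lang(\B)$ are pairwise disjoint, and their union is $L_f$. The automata have $s\cdot2^{O(k\log k)}$ states in total, so \Cref{lem:union} finishes the proof.
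\end{proof}

\subsection{A Nearly Matching Lower Bound}

The square root in \Cref{thm:upper} cannot be improved.

\begin{proposition}\label{prop:lower}
If $L_f$ is accepted by a UBA with $n\ge2$ states, then $f$ has at most $n^{4\log n+2}$ zeros. In particular, every UBA for $\Neq_\ell$ has at least $2^{\sqrt\ell/2-1/4}$ states.
\end{proposition}
\begin{proof}[Proof Sketch.]
Fix a zero $x$. For every other zero $z$, an accepting run on a word that alternates between $x$ and $z$ provides two states that lie on $x$-cycles. For any two such pairs, unambiguity forces one pair to rule out all zeros that belong to the other. By halving, $O(\log n)$ of these states rule out every $z\ne x$, so they identify $x$.
\end{proof}

\begin{remark}\label{rem:rank}
Consider the matrix whose entry at $x,z\in\{0,1\}^\ell$ indicates whether $(xz)^\omega\in\Neq_\ell$. It has zeros on the diagonal and ones elsewhere, so its rank over any field is at least $2^\ell-1$. Hence a weighted automaton that reads the decompositions of $\Neq_\ell$, which is the kind of hypothesis used in \cite{AAF20}, needs that many states.
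\end{remark}

\section{Learning UBA from Queries}\label{sec:learning}

\begin{theorem}\label{thm:main}
Consider predictors for UBA over $\{0,1\}$ that may ask compressed membership queries.
\begin{enumerate}
\item If some function family with small branching programs is $t$-secure for every polynomial $t$, then no predictor runs in polynomial time.
\item If some function family with small branching programs is $2^{\log^2\lambda}$-secure, then there is a constant $c>0$ such that no predictor runs in time $n^{c\log n/\log\log n}$.
\end{enumerate}
\end{theorem}

We use the languages $L_f$ for pseudorandom $f$. A query that mixes different blocks infinitely often is answered positively whatever $f$ is. All other queries reveal a single value of $f$.

\begin{lemma}\label{lem:query}
A compressed membership query for $L_f$ can be answered with at most one evaluation of $f$, in time polynomial in $\ell$ and the size of the query.
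\end{lemma}
\begin{proof}
The word $uv^\omega$ settles iff $v^\omega$ has period $\ell$. This holds iff $v$ equals the factor of $v^{\ell+1}$ of length $|v|$ that begins after $\ell$ letters. A straight-line program for this factor can be computed in polynomial time, and equality of words given by straight-line programs is decidable in polynomial time \cite{Pla94}. If the test fails, the answer is yes. Otherwise $uv^\omega$ settles on the factor $x$ of $v^{2\ell}$ of length $\ell$ that begins after $(-|u|)\bmod\ell$ letters. We extract $x$ and answer $f(x)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Let $\lambda$ be large and $\ell=\lfloor\log^2\lambda/\log\log\lambda\rfloor$. Then $\sqrt{\ell\log\ell}=O(\log\lambda)$. For $F\colon\{0,1\}^\lambda\to\{0,1\}$ define $f(x)=F(x0^{\lambda-\ell})$ on $\{0,1\}^\ell$. If $F$ belongs to the given family, then $f$ has a branching program of size $\lambda^{O(1)}$. By \Cref{thm:upper}, there is an integer constant $a\ge1$ such that $L_f$ then has a UBA with at most $n=\lambda^a$ states.

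Suppose that there is a predictor with time bound $T=T(n)$. Let $\mu$ be the uniform distribution on the decompositions $(\varepsilon,x)$ with $x\in\{0,1\}^\ell$. The label of $(\varepsilon,x)$ is $f(x)$. Given an oracle $F$, we proceed as follows.
\begin{enumerate}
\item Run the predictor on $n$ for at most $T$ steps. Answer its membership queries for $L_f$ by \Cref{lem:query}. To produce a sample, draw $x$ uniformly and evaluate $f(x)$.
\item When it asks for the unlabeled sample, draw $x^*$ uniformly and supply $(\varepsilon,x^*)$.
\item Output $1$ iff the predictor halts with the answer $f(x^*)$.
\end{enumerate}
This takes time polynomial in $T$ and $\lambda$.

If $F$ is drawn from the family, the predictor faces a UBA with at most $n$ states and samples of length $\ell\le n$. So the output is $1$ with probability at least $2/3$.

If $F$ is uniformly random, then so is $f$. At most $T$ values of $f$ are evaluated before $x^*$ is drawn, and $x^*$ is among their arguments with probability at most $T/2^\ell$. If it is not, then $f(x^*)$ is a uniform bit that is independent of the predictor's answer. So the output is $1$ with probability at most $1/2+T/2^\ell$.

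The advantage is therefore at least $1/6-T/2^\ell$, which exceeds $1/10$ if $T\le2^{\ell/2}$ and $\lambda$ is large. A polynomial $T$ satisfies this bound because $\ell/\log\lambda$ tends to infinity. The distinguisher then runs in polynomial time, which proves the first statement. For the second, let $c=1/(3a^2)$. For large $\lambda$,
\[
T=n^{c\log n/\log\log n}\le2^{\log^2\lambda/(3\log\log\lambda)}\le2^{\ell/2}.
\]
The distinguisher runs in time $2^{O(\ell)}\le2^{\log^2\lambda}$, contradicting security.
\end{proof}

Since exact learners yield predictors, and UBA translate into FUFA, we obtain the following consequence.

\begin{corollary}
Assume the decisional Diffie--Hellman assumption or the hardness of factoring Blum integers. Then UBA cannot be learned in polynomial time from membership and equivalence queries, whatever efficiently evaluable hypotheses are used. The same holds for FUFA, even for those obtained from UBA.
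\end{corollary}

The hard languages are simple in other respects. Their complements are countable. They have at most $\ell$ residuals, since the residual of $u$ depends only on $|u|\bmod\ell$. They are also accepted by DBA that store the previous block. These DBA are necessarily large: if two zeros of $f$ had rejecting cycles through the same state at a block boundary, a word alternating between the two cycles would be rejected. Thus \Cref{thm:main} makes no statement about learning deterministic automata.

\begin{remark}
Some assumption is needed in \Cref{thm:main}. If $\mathsf P=\mathsf{NP}$, one can find an $n$-state UBA that is consistent with a sample in polynomial time, and this yields a predictor.

The second bound is almost optimal for the languages used in the proof. Given $\ell$, a learner can start with the hypothesis $\{0,1\}^\omega$ and obtain a new zero of $f$ from each counterexample. By \Cref{prop:lower}, it succeeds after $n^{O(\log n)}$ equivalence queries.
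\end{remark}

\section{Model Checking and Succinctness of FUFA}\label{sec:fufa}

In \cite{BKS26}, DTMCs are checked against dFUFA in polynomial time. The complexity for general FUFA is left open there. So is that of computing $\Pr^\M(\Lang(\A)\cdot\Sigma^\omega)$ for an arbitrary UFA $\A$, a problem that goes back to \cite{BLW14}. Both problems are hard already in their qualitative form.

\begin{theorem}\label{thm:pspace}
Deciding whether $\Pr^\M(L)=1$ is PSPACE-complete if $L$ is given by an FUFA, and also if $L=\Lang(\A)\cdot\Sigma^\omega$ for a given UFA $\A$. Hardness holds for a fixed DTMC with four states, and for FUFA whose leading automaton is a UFA when $A$ is taken as its set of final states.
\end{theorem}
\begin{proof}[Proof Sketch.]
Given $k$ deterministic finite automata, the leading automaton guesses one that rejects a prefix $w$. It then counts a padding letter modulo $k$ and reaches $A$ only at times that identify its guess. Different guesses never reach $A$ together. The resulting language has probability $1$ iff the $k$ automata have no common word.
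\end{proof}

Keeping the leading automaton deterministic avoids this problem and still gives an exponential saving over FDFA.

\begin{proposition}\label{prop:dfufa}
For each $n\ge1$ there is a language with a dFUFA that has one leading state and $O(n^2)$ progress states, while every saturated FDFA for it has a component with at least $2^{n/2}$ states.
\end{proposition}
\begin{proof}[Proof Sketch.]
Require infinitely many separators, and that eventually the $n$-th letter before each separator is an $a$. A progress UFA can guess the distance to the next separator. An FDFA has to remember the last $n$ letters.
\end{proof}

\section{Conclusion}

Under standard cryptographic assumptions, UBA cannot be learned in polynomial time, although UFA and strongly unambiguous B\"uchi automata can. The reason is that the rank bound for testing inequality fails once inequality only has to occur infinitely often. For FUFA, probabilistic model checking is intractable as well.

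Our lower bound for learning is quasi-polynomial, and \Cref{prop:lower} shows that the languages $L_f$ cannot give more. Whether all UBA can be learned in quasi-polynomial time remains open. It is also open whether one-way functions suffice for \Cref{thm:main}, and whether dFUFA can be learned in polynomial time.

\appendix

\section{Proofs of Section 3}

\begin{proof}[Proof of \Cref{prop:lower}]
Assume that $f$ has at least two zeros. For a block $z$ write $\hat z=z^{n!}$, and call a state \emph{$z$-cyclic} if it has a loop labeled $\hat z$. A state with a loop labeled by any positive power of $z$ is $z$-cyclic. Indeed, it lies on a simple cycle, of length at most $n$, in the graph whose edges are the paths labeled $z$.

Fix a zero $x$. For each zero $z\ne x$, the word $(\hat x^n\hat z)^\omega$ does not settle and so has an accepting run. Within each factor $\hat x^n$, two of the $n+1$ states at the boundaries of the copies of $\hat x$ coincide. This state is $x$-cyclic. Let $p_z$ be such a state in the first factor, and let $q_z$ be a state that arises in this way in infinitely many factors. There are words $U_z,V_z\in\{\hat x,\hat z\}^*$ such that
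\begin{itemize}
\item $\hat x^n$ can lead from the initial state to $p_z$, using its loop as padding;
\item $U_z$ can lead from $p_z$ to $q_z$;
\item $V_z$ is nonempty and labels a loop on $q_z$ that visits a final state.
\end{itemize}
Call $(p_z,q_z)$ the \emph{type} of $z$. A type \emph{excludes} a block $z'$ if one of its two states is not $z'$-cyclic.

\emph{For any zeros $z,z'\ne x$, possibly equal, the type of $z$ excludes $z'$ or the type of $z'$ excludes $z$.} Suppose not, and consider the word
\[
\hat x^n\,U_z\,U_{z'}\,(V_zV_{z'})^\omega .
\]
A first run goes to $p_z$ and then reads $U_z$ to reach $q_z$. It reads $U_{z'}$ and each $V_{z'}$ along loops on $q_z$ labeled $\hat x$ or $\hat z'$, and each $V_z$ along the loop through a final state. A second run goes to $p_{z'}$, reads $U_z$ along loops on $p_{z'}$ labeled $\hat x$ or $\hat z$, and reads $U_{z'}$ to reach $q_{z'}$. It reads each $V_z$ along loops on $q_{z'}$ labeled $\hat x$ or $\hat z$, and each $V_{z'}$ along the loop through a final state.

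Both runs are accepting, so they are equal. Hence the second run visits a final state while reading $V_z$. This means that some loop on $q_{z'}$ labeled $\hat x$ or $\hat z$ visits a final state. Repeating that loop forever gives an accepting run on a word that settles on $x$ or on $z$. This is impossible, since both are zeros of $f$.

Say that a type $\tau$ \emph{covers} a type $\tau'$ if it excludes every zero of type $\tau'$. By the statement just proved, each type covers itself, and of any two types one covers the other. So every set of $m\ge1$ types has a member that covers at least $(m+1)/2$ of them. We repeatedly select such a member and discard the types it covers. As there are at most $n^2$ types, this ends after at most $2\log n+1$ selections.

Let $\Gamma_x$ be the set of states in the selected types. It is nonempty and has at most $4\log n+2$ elements. All of them are $x$-cyclic, and for each zero $z\ne x$ one of them is not $z$-cyclic. Therefore $x\mapsto\Gamma_x$ is injective on the zeros of $f$, and there are at most $n^{4\log n+2}$ zeros.

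A UBA for $\Neq_\ell$ has at least two states, since a one-state NBA for it would accept $0^\omega$. Here $f$ has $2^\ell$ zeros, so $\ell\le4\log^2n+2\log n\le(2\log n+1/2)^2$.
\end{proof}

\section{Proofs of Section 5}

\begin{proof}[Proof of \Cref{thm:pspace}]
In both cases $L$ has an NBA of polynomial size, computable in polynomial time. Whether a DTMC satisfies an NBA with probability $1$ is decidable in PSPACE \cite{CY95}.

For hardness, let $\D_1,\dots,\D_k$ be total deterministic finite automata over $\{a,b\}$. Deciding whether they accept a common word is PSPACE-complete \cite{Koz77}. Let $\Sigma=\{a,b,\#,c\}$. Extend each $\D_i$ by its own $c$-labeled cycle with positions $0,\dots,k-1$. Add a $\#$-transition from each non-final state of $\D_i$ to position $0$, and let $f_i$ be the state at position $i\bmod k$. Let $\A$ be the disjoint union of these automata, with a new initial state that has the outgoing transitions of the $k$ old ones, and with final states $f_1,\dots,f_k$.

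The automaton $\A$ accepts exactly the words $w\#c^j$ with $w\in\{a,b\}^*$ such that $w\notin\Lang(\D_i)$ for the unique $i\in\{1,\dots,k\}$ with $i\equiv j\pmod k$. The word determines $i$, so $\A$ is a UFA.

Take $\A$ as the leading automaton of an FUFA with $A=\{f_1,\dots,f_k\}$. Let each progress automaton be the deterministic two-state automaton for $\Sigma^+$. Every normalized decomposition is accepted, so the family is saturated. It is decomposition-unambiguous because no word leads to two states of $A$. It is power-unambiguous because the final progress state loops on every letter. Its language is
\[
L=\{w\#c^\omega\mid w\in\{a,b\}^*\text{ and }w\notin\Lang(\D_i)\text{ for some }i\}.
\]

Let $\M$ have the states $a,b,\#,c$, each labeled by itself. The initial distribution and the distributions leaving $a$ and $b$ are uniform on $\{a,b,\#\}$. From $\#$ and $c$ the chain moves to $c$. Almost surely $\M$ generates a word $w\#c^\omega$ with $w\in\{a,b\}^*$, and each such word has positive probability. On these words $L$ agrees with $\Lang(\A)\cdot\Sigma^\omega$. Both languages therefore have probability $1$ iff the $\D_i$ accept no common word.
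\end{proof}

\begin{proof}[Proof of \Cref{prop:dfufa}]
Let $K=\{a,b\}^*a\{a,b\}^{n-1}\#$ and $L=\{a,b,\#\}^*K^\omega$. Membership in $L$ does not depend on finite prefixes.

Consider the graph on $\{0,\dots,n,\infty\}$ with the following edges. The letter $\#$ leads from $0$ to $n$ and to $\infty$. The letters $a$ and $b$ lead from $i$ to $i-1$ for $1\le i<n$, and from $\infty$ to $\infty$ and to $n$. The letter $a$ leads from $n$ to $n-1$. On a closed walk whose label $v$ contains $\#$, each vertex is the number of letters before the next $\#$ in $v^\omega$, with $\infty$ standing for numbers above $n$. So there is at most one such walk for each $v$, and there is one iff $v^\omega\in L$.

The progress automaton guesses the start vertex on the first letter. It stores this vertex, the current vertex, and whether $\#$ has occurred. It accepts if $\#$ has occurred and the two vertices agree. This is a UFA with $O(n^2)$ states for $\{v\mid v^\omega\in L\}$. From the final state reached on $v$, reading $v$ again can lead back to the same state. With a one-state leading automaton, we obtain a dFUFA for $L$.

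Now take a saturated FDFA for $L$, with total components. Choose $u\in K^*$ leading to a state $q$ that lies in a bottom strongly connected component of the graph of $K$-labeled paths in $\Q$. Suppose that distinct words $x,x'\in\{a,b\}^n$ lead from $q$ to the same state of $\Q$, and also to the same state of $\PP^q$. After exchanging $x$ and $x'$ if necessary, there is $j<n$ with $xb^j\#\in K$ and $x'b^j\#\notin K$. By the choice of $q$, there is $z\in K^*$ such that $xb^j\#z$ labels a loop on $q$.

The decomposition $(u,xb^j\#z)$ is normalized and represents a word in $L$, so it is accepted. Then $(u,x'b^j\#z)$ is accepted too, although it represents a word outside $L$. This contradiction shows that $|\Q|\cdot|\PP^q|\ge2^n$.
\end{proof}

\end{document}
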